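\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\npmatrix}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\trans}{^\top}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mlt}{mult}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Multiple joins and cographs]{Orthogonal symmetric matrices,\\ multiple joins and cographs}
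\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levene, Oblak and \v Smigoc determined when the join of two unions of complete graphs is the pattern of an orthogonal symmetric matrix, that is, when its minimum number of distinct eigenvalues $q$ is two. We show that a join of three or more arbitrary graphs has $q=2$ if no factor contains more than half of the vertices. If the largest factor is a cograph, then such a join has $q=2$ if and only if it is Hamiltonian. The same criterion holds for the join of two cographs when one is connected or both have equally many components, and there we find all attainable multiplicities. For the remaining joins of two cographs, we prove that deciding whether $q=2$ is NP-hard. We also show that compatible multiplicity matrices do not guarantee $q=2$, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

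\subsection{Background and related work}
Which zero-nonzero patterns can an orthogonal symmetric matrix have off its diagonal? This question belongs to the Inverse Eigenvalue Problem for Graphs. Given a graph $G$, write $S(G)$ for the set of real symmetric matrices indexed by $V(G)$ whose nonzero off-diagonal entries lie exactly on the edges of $G$, and write $q(G)$ for the least number of distinct eigenvalues of a member of $S(G)$. If $G$ has an edge, then $q(G)=2$ means precisely that $S(G)$ contains an orthogonal matrix.

Joins are a rich source of such graphs. For connected $G$ and $H$, the equality $q(G\vee H)=2$ was proved for $G=H$ by Ahmadi et al.~\cite{Ahmadi}, for $|G|=|H|$ by Monfared and Shader~\cite{MS}, and for orders differing by at most two by Levene, Oblak and \v Smigoc~\cite{LOSgen}. Further bounds for joins of connected graphs appear in~\cite{Abiad}.

Our starting point is~\cite{LOS}. There, Levene, Oblak and \v Smigoc showed that $q(G\vee H)=2$ forces $G$ and $H$ to have \emph{compatible multiplicity matrices}, and left the converse open. Their main theorem~\cite[Theorem~1.1]{LOS} lists three obstructions to $q(G\vee H)=2$ in terms of the orders of the components. It also shows that, for unions of complete graphs, $q(G\vee H)$ is $3$ if one of the obstructions occurs and $2$ otherwise. In~\cite{LOSorth} they studied which component orders guarantee $q(G\vee H)=2$.

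Joins of unions of complete graphs are \emph{cographs}: they are built from single vertices by disjoint unions and joins. Every cograph has $q\le4$~\cite{cographs}, and the equality $q=2$ has been examined in several other subclasses. Results on complete multipartite graphs can be found in~\cite{Adm,BC}, and the case in which one of the two eigenvalues is double is treated in~\cite{Adm,MeSc}. Following work of Fallat and Mojallal~\cite{FM}, Allem et al.~\cite{threshold} recently determined $q$ for all threshold graphs.

\subsection{Overview}
We extend the classification in~\cite[Theorem~1.1]{LOS} to any number of factors, and from unions of complete graphs to cographs. Once there are three factors, all but the largest may be arbitrary graphs. Let $p(G)$ be the least number of vertex-disjoint paths covering $V(G)$, where a single vertex counts as a path.

\begin{theorem}\label{thm:main}
Let $\Gamma=G_1\vee\dots\vee G_t$, where $t\ge3$ and $G_1,\dots,G_t$ are any graphs with $|G_i|\le|G_1|$ for all $i$. Let $F_1,\dots,F_k$ be the components of $G_1$, and put $m:=|\Gamma|-|G_1|$.
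\begin{enumerate}
\item If $\sum_{i=1}^k\max\{1,|F_i|-2\}\le m$, then $q(\Gamma)=2$. When $G_1$ is a forest, the converse also holds. In particular, $q(\Gamma)=2$ whenever $|G_1|\le|\Gamma|/2$.
\item If $G_1$ is a cograph, then
\[q(\Gamma)=2\iff p(G_1)\le m\iff \Gamma\text{ is Hamiltonian}.\]
\item If $F_1,\dots,F_k$ are complete graphs, then
\[q(\Gamma)=\begin{cases}2&\text{if }k\le m,\\3&\text{if }k>m.\end{cases}\]
\end{enumerate}
\end{theorem}

One would next like a criterion that covers all cographs. A connected cograph other than $K_1$ is the join of two cographs. Our second theorem shows for which numbers of components Hamiltonicity remains the answer, and that no efficiently checkable criterion covers the rest unless $\mathrm{P}=\mathrm{NP}$. Here $\alpha$ denotes the independence number.

\begin{theorem}\label{thm:two}
Consider cographs $G$ and $H$ with $k$ and $\ell$ components, respectively, where $k\le\ell$ and $n:=|G|+|H|\ge3$.
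\begin{enumerate}
\item If $k=1$ or $k=\ell$, then $q(G\vee H)=2$ if and only if $G\vee H$ is Hamiltonian. In that case, $S(G\vee H)$ contains a matrix with two eigenvalues, of multiplicities $d$ and $n-d$, if and only if $\alpha(G\vee H)\le d\le n-\alpha(G\vee H)$.
\item For all $2\le k<\ell$ there are $G$ and $H$ such that $G\vee H$ is Hamiltonian, $G$ and $H$ have compatible multiplicity matrices, and $q(G\vee H)\ne2$.
\item Given $G$ and $H$ with $2\le k<\ell$, it is NP-hard to decide whether $q(G\vee H)=2$.
\end{enumerate}
\end{theorem}

Part~(a) applies to every cograph with a dominating vertex, so it contains the characterisation of threshold graphs with $q=2$ in~\cite[Theorem~3.2]{threshold}. Part~(b) disproves the converse of~\cite[Theorem~2.5]{LOS}.

In Section~\ref{sec:free} we introduce a variant of the generic realisability of~\cite{LOS} that passes from two graphs to their join, and can therefore be used inductively. Section~\ref{sec:three} deduces Theorem~\ref{thm:main} and Theorem~\ref{thm:two}(a). Section~\ref{sec:hard} proves Theorem~\ref{thm:two}(c). Section~\ref{sec:examples} gives the examples for Theorem~\ref{thm:two}(b), and shows that an efficient criterion for three or more factors also needs some restriction on the largest one.

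\subsection{Notation}
Graphs are finite and simple, with at least one vertex. We write $|G|$ for the order of $G$ and $c(G)$ for its number of components. The disjoint union is $G\cup H$, the union of $k$ copies of $G$ is $kG$, and the join $G\vee H$ is obtained from $G\cup H$ by adding all edges between $G$ and $H$. The \emph{blocks} of $A\in S(G)$ are its principal submatrices on the components of $G$.

Let $\N_0:=\{0,1,2,\dots\}$ and $s_+:=\max\{s,0\}$. The all-ones vector is $\one$, and $e_i$ is a standard basis vector. A vector or matrix is \emph{nowhere-zero} if all its entries are nonzero. We write $\mlt(\lambda,A)$ for the multiplicity of $\lambda$ as an eigenvalue of $A$, and $A^\dagger$ for the Moore--Penrose inverse. Eigenvalues are counted with multiplicity unless we call them distinct.

We often use the following fact: finitely many real analytic functions on a connected analytic manifold, none identically zero, are simultaneously nonzero on a dense open set.

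\section{Matched matrices and free pairs}\label{sec:free}

We first record the structure of an orthogonal symmetric block matrix. Lemma~\ref{lem:block} and Corollary~\ref{cor:matched} adapt the proofs of \cite[Theorems~2.5 and~2.14]{LOS}, keeping track of vertices rather than components.

\begin{definition}
Let $J$ be a compact interval of positive length. An eigenvalue is \emph{interior} if it lies in the interior of $J$, and its eigenvectors are then also called interior. Symmetric matrices $A$ and $C$ are \emph{matched} if their spectra lie in $J$ and they have the same interior eigenvalues, with multiplicities. An eigenvalue is \emph{visible} at a vertex $u$ if one of its eigenvectors is nonzero at $u$. Unless stated otherwise, $J=[-1,1]$.
\end{definition}

Applying the same map $Y\mapsto sY+s'I$, with $s\ne0$, to $A$ and $C$ moves $J$ to any other such interval, and preserves patterns and eigenvectors.

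\begin{lemma}\label{lem:block}
Let $A$ and $C$ be symmetric. The matrix
\begin{equation}\label{eq:X}
X=\npmatrix{A&B\\B\trans&-C}
\end{equation}
is orthogonal if and only if $A$ and $C$ are matched and
\begin{equation}\label{eq:B}
B=\sum_{\lambda\ \mathrm{interior}}\sqrt{1-\lambda^2}\;U_\lambda Z_\lambda W_\lambda\trans
\end{equation}
for some orthogonal matrices $Z_\lambda$. Here the columns of $U_\lambda$ and $W_\lambda$ are fixed orthonormal bases of the $\lambda$-eigenspaces of $A$ and $C$.
\end{lemma}

\begin{proof}
The equation $X^2=I$ says that $AB=BC$, $BB\trans=I-A^2$ and $B\trans B=I-C^2$. By the first identity, $B$ and $B\trans$ map the $\lambda$-eigenspaces of $C$ and $A$ into each other, for every $\lambda$. By the other two, both spectra lie in $[-1,1]$ and these maps are $\sqrt{1-\lambda^2}$ times isometries. So $A$ and $C$ are matched and~\eqref{eq:B} holds. The converse follows by substitution.
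\end{proof}

\begin{corollary}\label{cor:matched}
Let $G$ and $H$ be graphs.
\begin{enumerate}
\item If $q(G\vee H)=2$, then there are matched $A\in S(G)$ and $C\in S(H)$ such that, for all $u\in V(G)$ and $v\in V(H)$, some interior eigenvalue is visible at both $u$ and $v$.
\item Let $A\in S(G)$ and $C\in S(H)$ be matched. Suppose that an interior eigenvalue $\lambda$ of multiplicity $s\ge2$ has a nowhere-zero eigenvector for each of $A$ and $C$. Then $S(G\vee H)$ contains an orthogonal matrix of the form~\eqref{eq:X}.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take an orthogonal $X\in S(G\vee H)$. Some term of~\eqref{eq:B} must have a nonzero $(u,v)$ entry.

For (b), let $Z_\lambda$ vary in $SO(s)$ and fix the other terms of~\eqref{eq:B}. Each entry of $B$ has the form $c+f\trans Z_\lambda g$ with $f,g\ne0$. This function is nonconstant, because $SO(s)$ is transitive on the unit sphere. As $SO(s)$ is connected, some $Z_\lambda$ makes $B$ nowhere-zero.
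\end{proof}

The eigenvectors for $\pm1$ do not occur in~\eqref{eq:B}. We therefore ask for genericity of the interior eigenvectors only.

\begin{definition}
Let $G$ have order $n$, let $x,y\in\N_0$ satisfy $\mu:=n-x-y\ge1$, and let $\Theta$ be a list of $\mu$ distinct numbers in $(-1,1)$, in any order. A \emph{realisation} of $(x,y,\Theta)$ is a pair $(A,U)$, where $A\in S(G)$ is similar to $\diag(\Theta)\oplus(-I_x)\oplus I_y$, and $U\in\R^{n\times\mu}$ satisfies $U\trans U=I$ and $AU=U\diag(\Theta)$.

If $G$ is connected, we call $(x,y)$ \emph{free} for $G$ if, for every such $\Theta$ and every finite $\mc Y\subseteq\R^\mu\setminus\{0\}$, there is a realisation with $U\xi$ nowhere-zero for all $\xi\in\mc Y$. In general, $(x,y)$ is \emph{free} for $G$ if it is a sum of free pairs, one for each component of $G$.
\end{definition}

\begin{lemma}\label{lem:weak}
Let $(x,y)$ be free for a possibly disconnected graph $G$. For every $\Theta$ and every finite set $\mc Y\subseteq\R^\mu$ of nowhere-zero vectors, there is a realisation with $U\xi$ nowhere-zero for all $\xi\in\mc Y$.
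\end{lemma}

\begin{proof}
Split $\Theta$ and each $\xi$ into consecutive parts of the lengths required by the components. Every part of $\xi$ is nonzero, so a direct sum of suitable realisations for the components works.
\end{proof}

Our initial supply of free pairs comes from the following result.

\begin{theorem}[{\cite[Theorem~2.5]{LOSgen}}]\label{thm:LOS}
Let $G$ be connected of order $n$, let $D$ be an $n\times n$ diagonal matrix with distinct diagonal entries, and let $\mc Y\subseteq\R^n\setminus\{0\}$ be finite. There is an orthogonal $U$ such that $UDU\trans\in S(G)$ and $U\xi$ is nowhere-zero for all $\xi\in\mc Y$.
\end{theorem}

To pass to a join, we examine the diagonal blocks of a generic matrix with the desired spectrum. Given $n=n_1+n_2$ with $n_1,n_2\ge1$, and $x,y\in\N_0$, put
\begin{equation}\label{eq:xy}
\begin{aligned}
(x_1,y_1)&:=\big((x-n_2)_+,(y-n_2)_+\big),\\
(x_2,y_2)&:=\big((x-n_1)_+,(y-n_1)_+\big).
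\end{aligned}
\end{equation}

\begin{lemma}\label{lem:generic}
Let $\mu=n-x-y\ge1$, let $\Theta$ be a list of $\mu$ distinct numbers in $(-1,1)$, and let $\mc Y\subseteq\R^\mu\setminus\{0\}$ be finite. Put $D:=\diag(\Theta)\oplus(-I_x)\oplus I_y$. For $Q\in SO(n)$ write
\[M:=Q\trans DQ=\npmatrix{M_1&B\\B\trans&M_2},\qquad
R:=Q\trans\npmatrix{I_\mu\\0}=\npmatrix{R_1\\R_2},\]
where $M_i$ and $R_i$ have $n_i$ rows. Then $Q$ can be chosen so that:
\begin{enumerate}
\item for $i=1,2$, we have $\mlt(-1,M_i)=x_i$ and $\mlt(1,M_i)=y_i$, and the other eigenvalues of $M_i$ are interior and simple;
\item for $i=1,2$, we have $u\trans R_i\xi\ne0$ for all interior eigenvectors $u$ of $M_i$ and all $\xi\in\mc Y$;
\item $u\trans Bv\ne0$ for all interior eigenvectors $u$ of $M_1$ and $v$ of $M_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $e_1\in\mc Y$. Let $\Omega$ be the set of $Q\in SO(n)$ with no vanishing minor. Each minor is nonzero at some signed permutation matrix in $SO(n)$, so $\Omega$ is open and nonempty. For $Q\in\Omega$, an $s$-dimensional eigenspace of $M$ meets $\R^{n_1}\oplus0$ in dimension $(s-n_2)_+$.

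Since $I\pm M$ are positive semidefinite, the spectrum of $M_1$ lies in $[-1,1]$, and $M_1u=\pm u$ if and only if $M(u,0)=\pm(u,0)$. This gives the multiplicities in (a). Moreover, $B\trans u\ne0$ for every interior eigenvector $u$ of $M_1$. Otherwise $(u,0)$ would span a one-dimensional eigenspace of $M$, whereas $(1-n_2)_+=0$. The corresponding statements hold for $M_2$.

For $Z\in\R^{n_2\times n_1}$, replace $Q$ by $Qe^{\tau K}$, where $K=\left(\begin{smallmatrix}0&-Z\trans\\Z&0\end{smallmatrix}\right)$. The derivatives at $\tau=0$ are
\begin{equation}\label{eq:der}
\begin{aligned}
\dot M_1&=BZ+Z\trans B\trans,&\quad \dot M_2&=-B\trans Z\trans-ZB,\\
\dot B&=Z\trans M_2-M_1Z\trans,& \dot R_1&=Z\trans R_2.
\end{aligned}
\end{equation}

\emph{Step 1.} Choose $Q\in\Omega$ to maximise the number of distinct eigenvalues of $M_1$ plus that of $M_2$. Suppose that $u,u'$ are orthonormal eigenvectors of $M_1$ for the same interior eigenvalue. For $Z=B\trans uu\trans$ we get $u\trans\dot M_1u=2\|B\trans u\|^2>0$ and $(u')\trans\dot M_1u'=0$. The compression of $\dot M_1$ to this eigenspace is thus not scalar, so by first-order perturbation theory the eigenvalue splits for small $\tau\ne0$. This contradicts maximality. The same argument applies to $M_2$.

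Hence (a) holds on a neighbourhood of $Q$. Shrinking it, we may choose unit interior eigenvectors smoothly there. If $M_1u=au$ for such a vector, then $\dot u=(aI-M_1)^\dagger\dot M_1u$, and similarly for $M_2$.

\emph{Step 2.} Fix such a $u$ and $\xi\in\mc Y$. Put $r_i:=R_i\xi$, $w:=B\trans u\ne0$ and $g:=(aI-M_1)^\dagger r_1$, so that $g\perp u$. By~\eqref{eq:der}, the function $\varphi:=u\trans r_1$ has derivative $\tr(Z\trans\Phi)$, where
\[\Phi=(B\trans g+r_2)u\trans+wg\trans.\]
Suppose that $\varphi$ vanishes on an open set. Then $\Phi=0$ there, and $\Phi g=\|g\|^2w$ gives $g=0$. So $r_1$ is a multiple of $u$, and $\varphi=0$ gives $r_1=0$. Now $\Phi=0$ gives $r_2=0$, which is impossible as $R\xi\ne0$. Thus the zero set of $\varphi$ is nowhere dense. By symmetry, (a) and (b) hold on a nonempty open set, to which we now restrict.

\emph{Step 3.} Let $u,v$ be unit interior eigenvectors, with $M_1u=au$ and $M_2v=bv$. Put
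\[w:=B\trans u,\quad z:=Bv,\quad g:=(aI-M_1)^\dagger z,\quad h:=(bI-M_2)^\dagger w.\]
By~\eqref{eq:der}, the function $\psi:=u\trans Bv$ has derivative $\tr(Z\trans\Psi)$, where
\[\Psi=\big(B\trans g+(b-a)v\big)u\trans+wg\trans-v(Bh)\trans-hz\trans.\]
Suppose that $\psi$ vanishes on an open set, so that $\Psi=0$ there. Then $z$ and $g$ are nonzero and orthogonal to $u$, while $w$ and $h$ are nonzero and orthogonal to $v$. The equation $(I-vv\trans)\Psi(I-uu\trans)=0$ reads $wg\trans=hz\trans$. So $g=cz$ and $h=cw$ for some $c\ne0$, and therefore $z$ and $w$ are eigenvectors of $M_1$ and $M_2$, respectively. What is left of $\Psi=0$ is
\[\big(cB\trans z+(b-a)v\big)u\trans=cv(Bw)\trans,\]
which gives $B\trans z\in\R v$ and $Bw\in\R u$. Consequently
\[\spn\{(u,0),(0,w)\}\quad\text{and}\quad\spn\{(z,0),(0,v)\}\]
are mutually orthogonal $M$-invariant subspaces. By (b), the vector $Re_1$ is orthogonal to neither of them. It is an eigenvector of $M$ for a simple eigenvalue, so it lies in both, a contradiction. Hence each of the finitely many functions $\psi$ has a nowhere dense zero set, and (c) can be arranged as well.
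\end{proof}

\begin{proposition}\label{prop:join}
Let $|G_i|=n_i$ and $x+y<n_1+n_2$. If the pair $(x_i,y_i)$ in~\eqref{eq:xy} is free for $G_i$ for $i=1,2$, then $(x,y)$ is free for $G_1\vee G_2$.
\end{proposition}

\begin{proof}
Given $\Theta$ and $\mc Y$, take $M$ and $R$ from Lemma~\ref{lem:generic}. Let $\Theta_i$ list the interior eigenvalues of $M_i$, and let the columns of $V_i$ be corresponding unit eigenvectors. The eigenvectors of $M_i$ for $\pm1$, padded with zeros, are eigenvectors of $M$ for $\pm1$. Hence $B=V_1B_0V_2\trans$ and $R_i=V_iS_i$, where $B_0:=V_1\trans BV_2$ and $S_i:=V_i\trans R_i$. By the lemma, $B_0$ and the vectors $S_i\xi$ for $\xi\in\mc Y$ are nowhere-zero.

We now choose the two sides one after the other, as in the proof of \cite[Theorem~2.2]{Abiad}. By Lemma~\ref{lem:weak}, $G_2$ has a realisation $(A_2,U_2)$ of $(x_2,y_2,\Theta_2)$ such that $U_2B_0\trans$ and all $U_2S_2\xi$ are nowhere-zero. By the same lemma, $G_1$ has a realisation $(A_1,U_1)$ of $(x_1,y_1,\Theta_1)$ such that $U_1(B_0U_2\trans)$ and all $U_1S_1\xi$ are nowhere-zero. Choose orthogonal $O_i$ with $O_iM_iO_i\trans=A_i$ and $O_iV_i=U_i$, and put $O:=O_1\oplus O_2$. Then
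\[OMO\trans=\npmatrix{A_1&U_1B_0U_2\trans\\U_2B_0\trans U_1\trans&A_2}
\quad\text{and}\quad OR=\npmatrix{U_1S_1\\U_2S_2}\]
form the required realisation for $G_1\vee G_2$.
\end{proof}

Two integers are enough to keep track of the free pairs that we need.

\begin{definition}
Let $|G|=n$, and let $\rho,\delta$ be integers with $1\le\delta\le\rho$ and $2\rho\le n+\delta$. We say that $G$ \emph{has type} $(\rho,\delta)$ if every $(x,y)\in\N_0^2$ with $x,y\le n-\rho$ and $x+y\le n-\delta$ is free for $G$. A graph may have several types.
\end{definition}

\begin{proposition}\label{prop:types}
Every graph of order $n$ has type $(n,n)$, and every connected graph of order $n\ge2$ has type $(n-1,\max\{1,n-2\})$. If $G_i$ has order $n_i$ and type $(\rho_i,\delta_i)$ for $i=1,2$, then
\begin{enumerate}
\item $G_1\cup G_2$ has type $(\rho_1+\rho_2,\delta_1+\delta_2)$;
\item $G_1\vee G_2$ has type $\big(\max\{\rho_1,\rho_2\},\max\{1,\delta_1-n_2,\delta_2-n_1\}\big)$.
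\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:LOS}, every $(x,y)\in\{0,1\}^2$ with $x+y<n$ is free for a connected graph of order $n$. This proves the first two claims.

For integers $0\le r\le s\le2r$, let
\[\Pi(r,s):=\{(x,y)\in\N_0^2: x,y\le r,\ x+y\le s\}.\]
This set is the sum of $s-r$ copies of $\{0,1\}^2$ and $2r-s$ copies of $\{(0,0),(1,0),(0,1)\}$. Indeed, reducing each coordinate of a point of $\Pi(r,s)$ by $s-r$, or to zero if it is smaller, leaves a coordinate sum of at most $2r-s$; the other inclusion is clear. Hence $\Pi(r_1+r_2,s_1+s_2)=\Pi(r_1,s_1)+\Pi(r_2,s_2)$, which gives (a).

Let $(\rho,\delta)$ be the pair in (b), and let $n=n_1+n_2$. Then $1\le\delta\le\rho$ and $2\rho_i\le n_i+\delta_i\le n+\delta$. Take $(x,y)\in\Pi(n-\rho,n-\delta)$. In~\eqref{eq:xy} we have $x_1,y_1\le n_1-\rho_1$. If both are positive, then
\[x_1+y_1=x+y-2n_2\le n_1-n_2-\delta\le n_1-\delta_1.\]
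Otherwise $x_1+y_1\le n_1-\rho_1\le n_1-\delta_1$. So $(x_1,y_1)$ is free for $G_1$, and likewise $(x_2,y_2)$ is free for $G_2$. Now apply Proposition~\ref{prop:join}.
\end{proof}

\begin{theorem}\label{thm:suff}
For $i=1,2$, let $G_i$ have order $n_i$ and type $(\rho_i,\delta_i)$, where $\delta_1\le n_2$ and $\delta_2\le n_1$. Suppose that one of the two graphs is connected, or that $c(G_1)=c(G_2)$. Then $q(G_1\vee G_2)=2$. Moreover, with $n:=n_1+n_2$ and $\rho:=\max\{\rho_1,\rho_2\}$, every integer $d\in[\rho,n-\rho]$ equals $\mlt(1,X)$ for some orthogonal $X\in S(G_1\vee G_2)$.
\end{theorem}

\begin{proof}
Since $2\rho_i\le n_i+\delta_i\le n$, there is at least one such $d$. Put $(x,y):=(n-d,d)$ in~\eqref{eq:xy}. The last calculation in the preceding proof, with $\delta=0$, shows that $(x_i,y_i)\in\Pi(n_i-\rho_i,n_i-\delta_i)$. Hence $(x_1,y_1)$ is free for $G_1$ and $(y_2,x_2)$ is free for $G_2$. Also
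\[n_1-x_1-y_1=\min\{n_1,d\}+\min\{n_2,d\}-d=n_2-x_2-y_2=:\mu.\]

Suppose first that one graph, say $G_1$, is connected. Fix any list $\Theta$ of $\mu$ distinct numbers in $(-1,1)$, and let $\Sigma:=(I-\diag(\Theta)^2)^{1/2}$. By Lemma~\ref{lem:weak}, $G_2$ has a realisation $(C,U_2)$ of $(y_2,x_2,\Theta)$ with $U_2\one$ nowhere-zero. Then $\Sigma U_2\trans$ has no zero column. So $G_1$ has a realisation $(A,U_1)$ of $(x_1,y_1,\Theta)$ with $B:=U_1\Sigma U_2\trans$ nowhere-zero. The matrix $X$ in~\eqref{eq:X} is orthogonal by Lemma~\ref{lem:block}.

Suppose next that both graphs have $k\ge2$ components, and split the two free pairs among the components. Each component then has room for at least one interior eigenvalue. Give each one the eigenvalue $0$, with a nowhere-zero eigenvector. Fill the remaining $\mu-k$ places on each side with the same $\mu-k$ distinct nonzero numbers from $(-1,1)$. This produces matched $A\in S(G_1)$ and $C\in S(G_2)$, and Corollary~\ref{cor:matched}(b) with $\lambda=0$ provides $X$.

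In both cases $\tr X=y_1-x_1+y_2-x_2=2d-n$, so $\mlt(1,X)=d$.
\end{proof}

\section{Cographs and joins of three or more graphs}\label{sec:three}

\subsection{Necessary conditions}
The next lemma uses a familiar rank argument; compare \cite[Theorem~4.4]{Ahmadi} and \cite[Theorem~1.1(a)]{LOS}.

\begin{lemma}\label{lem:tough}
Let $\Gamma$ be connected, let $X\in S(\Gamma)$ be orthogonal, and let $\emptyset\ne S\subsetneq V(\Gamma)$. Let $A\in S(\Gamma-S)$ be the corresponding principal submatrix of $X$. Then the spectrum of $A$ lies in $[-1,1]$, at most $|S|$ of its eigenvalues are interior, and every block of $A$ has an interior eigenvalue. In particular, $c(\Gamma-S)\le|S|$. Furthermore, $\mlt(\pm1,X)\ge\alpha(\Gamma)$.
\end{lemma}

\begin{proof}
We have $I-A^2=BB\trans$, where $B$ is the submatrix of $X$ with rows outside $S$ and columns in $S$. The number of interior eigenvalues of $A$ is therefore $\rank B\le|S|$. Each component of $\Gamma-S$ has a neighbour in $S$, so its diagonal block in $BB\trans$ is nonzero. Finally, $I\pm X$ are positive semidefinite and have no zero row, so their diagonal entries are positive. Restricting to an independent set gives $\rank(I\pm X)\ge\alpha(\Gamma)$.
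\end{proof}

\subsection{Cographs}
The second assertion below is due to Jung~\cite{Jung}. We include its proof because the same induction gives the first.

\begin{lemma}\label{lem:cograph}
Every cograph $G$ has type $(\alpha(G),p(G))$, and there is $S\subsetneq V(G)$ with $c(G-S)-|S|=p(G)$.
\end{lemma}

\begin{proof}
Deleting $S$ from a path cover shows that $c(G-S)-|S|\le p(G)$ for every $S$. Both assertions hold for $K_1$. They pass to disjoint unions by Proposition~\ref{prop:types}(a), since $\alpha$ and $p$ are additive.

Let $G=G_1\vee G_2$, where $|G_1|\ge|G_2|$ and both assertions hold for $G_1$ and $G_2$. Put $\delta:=\max\{1,p(G_1)-|G_2|\}$. Cover $G_1$ by exactly $\max\{p(G_1),|G_2|\}$ disjoint paths and link them through the vertices of $G_2$. This shows that $p(G)\le\delta$. Let $S_1$ be the set given for $G_1$, and take $S=\emptyset$ if $\delta=1$, and $S=S_1\cup V(G_2)$ otherwise. Then $c(G-S)-|S|=\delta$, so $p(G)=\delta$. Since $p(G_2)\le|G_1|$ and $\alpha(G)=\max\{\alpha(G_1),\alpha(G_2)\}$, Proposition~\ref{prop:types}(b) completes the induction.
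\end{proof}

The proof also computes $p(G)$ for a cograph in polynomial time.

\begin{lemma}\label{lem:ham}
Let $G$ and $H$ be graphs with $|G|+|H|\ge3$.
\begin{enumerate}
\item If $p(G)\le|H|$ and $p(H)\le|G|$, then $G\vee H$ is Hamiltonian.
\item If $G$ is a cograph, and $G\vee H$ is Hamiltonian or has $q=2$, then $p(G)\le|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cover each graph by exactly $\min\{|G|,|H|\}$ disjoint paths, and traverse paths of $G$ and of $H$ alternately. For (b), take $S$ from Lemma~\ref{lem:cograph} and delete $S\cup V(H)$ from $G\vee H$. A Hamiltonian cycle, or Lemma~\ref{lem:tough}, gives $c(G-S)\le|S|+|H|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
By Lemma~\ref{lem:ham}, $G\vee H$ is Hamiltonian if and only if $p(G)\le|H|$ and $p(H)\le|G|$, and these inequalities are necessary for $q=2$. By Lemma~\ref{lem:cograph} and Theorem~\ref{thm:suff} they are sufficient, and every $d$ in the stated range occurs. Lemma~\ref{lem:tough} excludes all other $d$.
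\end{proof}

\subsection{Complete result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $H:=G_2\vee\dots\vee G_t$ has order $m$, and it is connected because $t\ge3$. Each $G_i$ has type $(|G_i|,|G_i|)$. So, by Proposition~\ref{prop:types}(b), $H$ has a type $(\rho,\delta)$ with $\delta\le\rho\le|G_1|$. By Theorem~\ref{thm:suff},
\begin{equation}\label{eq:key}
q(\Gamma)=2\quad\text{whenever $G_1$ has a type $(\rho_1,\delta_1)$ with $\delta_1\le m$.}
\end{equation}

(a) Proposition~\ref{prop:types} gives $G_1$ a type with $\delta_1=\sum_i\max\{1,|F_i|-2\}$, so the condition is sufficient. The largest and smallest eigenvalues of a matrix whose graph is a tree are simple, by the Perron--Frobenius theorem after a diagonal change of signs. So if $G_1$ is a forest and $X\in S(\Gamma)$ is orthogonal, then the submatrix of $X$ on $F_i$ has at least $|F_i|-2$ interior eigenvalues. Necessity now follows from Lemma~\ref{lem:tough} with $S=V(H)$.

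(b) The first equivalence follows from~\eqref{eq:key} and Lemmas~\ref{lem:cograph} and~\ref{lem:ham}(b). We can partition $V(H)$ into at most $|G_1|$ sets, each containing at most one vertex of every factor. These sets are cliques, so $p(H)\le|G_1|$. Lemma~\ref{lem:ham} now gives the second equivalence.

(c) Here $p(G_1)=k$, so by (b) it remains to show that $q(\Gamma)\le3$ if $k>m$. We use vertex duplication, as in~\cite[Section~2]{LOSng}. Given a symmetric matrix $Y$, an index $v$ and $\lambda\in\R$, conjugate $Y\oplus(\lambda)$ by a rotation through $\pi/4$ in the plane of $v$ and the new index. This adds $\lambda$ to the spectrum and replaces $v$ by two vertices, each with the neighbours of $v$. Their diagonal entries are $(Y_{vv}+\lambda)/2$, and they are adjacent exactly when $\lambda\ne Y_{vv}$.

Both $mK_1$ and $H$ have type $(m,m)$, so Theorem~\ref{thm:suff} gives an orthogonal $X\in S(mK_1\vee H)$. Duplicate one vertex $v$ of $mK_1$ a total of $k-m$ times, with $\lambda=X_{vv}$. Then enlarge the $k$ resulting independent vertices to the cliques $F_i$, each time using $\lambda\in\{-1,1\}$ different from the current diagonal entry. We obtain a matrix in $S(\Gamma)$ with spectrum in $\{-1,X_{vv},1\}$.
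\end{proof}

\subsection{Multiplicities}
Using the type $(|G_1|,|G_1|)$ for $G_1$ in the proof above, we obtain the following from Theorem~\ref{thm:suff}.

\begin{corollary}
Let $\Gamma$ be as in Theorem~\ref{thm:main}. For every integer $d$ with $|G_1|\le d\le|\Gamma|-|G_1|$, there is an orthogonal $X\in S(\Gamma)$ with $\mlt(1,X)=d$.
\end{corollary}

By Lemma~\ref{lem:tough}, no other $d$ occurs if $G_1$ has no edges. In particular, this is the exact range for complete multipartite graphs with at least three parts.

\section{Joins of two disconnected cographs}\label{sec:hard}

When $2\le k<\ell$, an isolated vertex of $G$ can force every block on $G$ to have minimum rank. We construct cographs whose matrices of minimum rank have trace zero, and use the resulting linear equations between eigenvalues to encode a number problem.

\subsection{Matrices of minimum rank}
For an invertible symmetric matrix $D$, a vector $f$ is \emph{isotropic} if $f\trans Df=0$. The use of isotropic vectors in part~(a) below is standard in the study of minimum rank; see~\cite{BHL}.

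\begin{lemma}\label{lem:small}
Write $K_{1,3,3}:=K_1\vee K_{3,3}$.
\begin{enumerate}
\item Every matrix in $S(K_{3,3})$ has rank at least $2$. If its rank is $2$, then its diagonal is zero.
\item Every matrix in $S(K_{1,3,3})$ has rank at least $2$. If its rank is $2$, then it has one positive and one negative eigenvalue, and nonzero trace.
\item For each $\eta>0$, some matrix of rank $2$ in $S(K_{1,3,3})$ has eigenvalues $\eta+1$ and $-\eta$ and a nowhere-zero null vector.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A symmetric matrix of rank one with no zero row is nowhere-zero, so the rank is at least $2$. If it is $2$, write the matrix as $F\trans DF$, where $D$ is an invertible symmetric $2\times2$ matrix. The columns $f_1,f_2,f_3$ of $F$ belonging to one part are nonzero and pairwise orthogonal for the form given by $D$. If $f_1$ were not isotropic, its orthogonal complement would be a line on which the form is nondegenerate. That line cannot contain both $f_2$ and $f_3$. So all columns are isotropic.

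(b) The rank bound follows from (a). In rank $2$, the submatrix on a triangle has the form
\[\npmatrix{d&b&c\\b&0&e\\c&e&0},\qquad bce\ne0,\]
where $d$ is the trace of the whole matrix. This submatrix is indefinite. Its determinant $2bce-de^2$ vanishes, so $d\ne0$.

(c) Let $Y$ be the displayed matrix with $d=1$, $e=\eta$ and $b=c=\sqrt{\eta/2}$. Its eigenvalues are $\eta+1$, $-\eta$ and $0$, and $(-2b,1,1)\trans$ is a null vector. Let $E:=(1)\oplus w\trans\oplus w\trans\in\R^{3\times7}$, where $w=\one/\sqrt3\in\R^3$. Since $EE\trans=I$, the matrix $E\trans YE$ is as required.
\end{proof}

For $a\ge2$, let $T_a$ be the join of $6a^2$ copies of $aK_{3,3}$. This is a connected cograph of order $36a^3$. In particular, $|T_2|=288$.

We will use Steinitz's theorem (see, e.g., \cite[Section~1.3]{Schneider}): an interior point of the convex hull of a set in $\R^s$ is an interior point of the convex hull of at most $2s$ of its elements.

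\begin{proposition}\label{prop:T}
Let $a\ge2$.
\begin{enumerate}
\item Every matrix in $S(T_a)$ has rank at least $2a$. If its rank is $2a$, then it has $a$ positive and $a$ negative eigenvalues, and trace zero.
\item Any $a$ positive and $a$ negative numbers with total sum zero are the nonzero eigenvalues of a matrix in $S(T_a)$ for which every eigenspace contains a nowhere-zero vector.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:small}(a), the submatrix on each copy of $aK_{3,3}$ has rank at least $2a$. If the whole matrix has rank $2a$, then the submatrix on each of the constituent graphs $K_{3,3}$ has rank $2$. It therefore has zero diagonal and one eigenvalue of each sign. So the trace is zero, and interlacing with one copy of $aK_{3,3}$ gives the signs.

(b) Let $D$ be the diagonal matrix of the given numbers, and let $N:=6a^2$. Let $\mc F$ be the set of $F\in\R^{2a\times2a}$ such that $\tr(FF\trans)=2a$ and $F\trans DF$ is a matrix in $S(aK_2)$ with zero diagonal. The identity matrix and all $FF\trans$ with $F\in\mc F$ lie in the affine space
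\[\mc A:=\{Y=Y\trans:\ \tr Y=2a,\ \tr(DY)=0\}.\]
We claim that $I$ is an interior point, relative to $\mc A$, of the convex hull $\mc K$ of $\{FF\trans:F\in\mc F\}$.

Let $f$ be isotropic with $\|f\|^2=2a$. As $D$ has signature $(a,a)$, we can extend $f$ to a basis whose Gram matrix for $D$ is the adjacency matrix of $aK_2$. Shrinking the other basis vectors towards zero and normalising shows that $ff\trans\in\overline{\mc K}$. Now let $Y\in\mc A$ be positive definite. The matrix $Y^{1/2}DY^{1/2}$ has trace zero, so it has zero diagonal in some orthonormal basis $(u_i)$. The vectors $f_i:=Y^{1/2}u_i$ are then isotropic, and $Y=\sum_if_if_i\trans$ with $\sum_i\|f_i\|^2=2a$. Hence $Y\in\overline{\mc K}$. A convex set and its closure have the same interior, so the claim follows.

Since $2\dim\mc A\le2a(2a+1)\le N$, Steinitz's theorem gives $F_1,\dots,F_N\in\mc F$, possibly with repetitions, such that $I$ is interior to the convex hull of the matrices $F_jF_j\trans$. This property persists under small perturbations within $\mc F$.

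Let $\mc G$ be the identity component of the group $\{g:g\trans Dg=D\}$. It acts irreducibly on $\R^{2a}$. Indeed, its Lie algebra consists of the matrices $D^{-1}W$ with $W$ skew-symmetric, so an invariant subspace containing $f\ne0$ contains the hyperplane $(Df)^\perp$. Such a subspace thus contains two independent vectors, and hence two different hyperplanes. It follows that, for nonzero $e$ and $f$, the function $g\mapsto e\trans gf$ is not identically zero on $\mc G$. We may therefore replace each $F_j$ by a normalised $g_jF_j$, with $g_j\in\mc G$ close to $I$, so that all $F_j$ and all $F_i\trans DF_j$ with $i\ne j$ are nowhere-zero.

An interior point of the convex hull of finitely many points is a combination of all of them with positive weights. So $I=\sum_jc_jF_jF_j\trans$ with every $c_j>0$. The matrix
\[F:=\npmatrix{\sqrt{c_1}F_1&\cdots&\sqrt{c_N}F_N}\]
is nowhere-zero and has orthonormal rows. Hence $A_0:=F\trans DF$ has the prescribed nonzero eigenvalues, with the columns of $F\trans$ as eigenvectors. Its diagonal is zero and its graph is the join of $N$ copies of $aK_2$. Finally, with $\one\in\R^3$, the matrix $A_0\otimes\frac13\one\one\trans$ lies in $S(T_a)$. It has the same nonzero eigenvalues, with nowhere-zero eigenvectors, and $(1,\dots,1)\trans\otimes(1,1,-2)\trans$ is a null vector.
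\end{proof}

\subsection{The reduction}
An instance of \textsc{Numerical 3-Dimensional Matching} consists of positive integers $L$ and $x_i,y_i,z_i$ for $1\le i\le m$. It asks whether the $3m$ indexed numbers can be partitioned into triples $(x_i,y_j,z_h)$, each with sum $L$. This problem is NP-complete even when the numbers are written in unary~\cite[Problem~SP16]{GJ}. We may assume that each of the $3m$ numbers is less than $L$ and that their sum is $mL$.

Call the numbers
\begin{equation}\label{eq:items}
L+x_i\in(L,2L),\quad 3L+y_i\in(3L,4L),\quad 4L+z_i\in(4L,5L)
\end{equation}
the \emph{items} of the first, second and third kind. Their total sum is $9mL$. Let $a_1,\dots,a_P$ list the $3m$ items together with $284m$ copies of $4L$, so that $P=287m$. Define
\begin{align*}
G&:=K_1\cup(P+1)K_{1,3,3}\cup T_{a_1}\cup\dots\cup T_{a_P},\\
\ell&:=1+5(P+1)+\sum_{i=1}^P(36a_i^3-2a_i),\\
H&:=(\ell-m)K_1\cup mT_2.
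\end{align*}
These cographs can be constructed in time polynomial in $m$ and $L$. They satisfy $2\le c(G)<c(H)=\ell$ and $|H|=\ell+P$. By Lemma~\ref{lem:small} and Proposition~\ref{prop:T}, every matrix in $S(G)$ has nullity at most $\ell$. Theorem~\ref{thm:two}(c) follows from the next two propositions.

\begin{proposition}
If $q(G\vee H)=2$, then the instance has a solution.
\end{proposition}

\begin{proof}
Take $A$ and $C$ from Corollary~\ref{cor:matched}(a), and translate both so that the entry of $A$ at the isolated vertex of $G$ is $0$. Only $0$ is visible at that vertex. So $0$ is interior, say $J=[-\eta,\beta]$ with $\eta,\beta>0$, and $0$ is visible at every vertex of $H$. Every block of $C$ is therefore singular, and
\[\ell\le\mlt(0,C)=\mlt(0,A)\le\ell.\]
Thus each block of $C$ has nullity one, each $K_{1,3,3}$-block of $A$ has rank $2$, and the $T_{a_i}$-block has rank $2a_i$. As $C$ has exactly $P$ nonzero eigenvalues, $A$ has at most $P$ nonzero interior eigenvalues.

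One of the $P+1$ blocks on $K_{1,3,3}$ therefore has no nonzero interior eigenvalue. By Lemma~\ref{lem:small}(b), its nonzero eigenvalues are $\beta$ and $-\eta$, and $\beta\ne\eta$. Multiplying $A$ and $C$ by a common nonzero scalar, we may assume that $\beta=\eta+1$.

By Proposition~\ref{prop:T}(a), the $T_{a_i}$-block has a nonzero interior eigenvalue $\theta_i$, since otherwise its trace would be $a_i(\beta-\eta)\ne0$. There are $P$ such blocks, so each has exactly one. If $\theta_i$ were negative, the zero trace would give $\theta_i=(a_i-1)\eta-a_i\beta<-\eta$. Hence $\theta_i>0$, and
\[\theta_i=a_i\eta-(a_i-1)\beta=\beta-a_i.\]
These $P$ numbers are all the nonzero eigenvalues of $C$.

In particular, $\gamma:=\beta-4L$ is positive and has multiplicity $284m$ in $C$. The isolated vertices of $H$ have eigenvalue $0$, and a $T_2$-block has no eigenvalue of multiplicity above $288-4$. So each $T_2$-block $C_j$ satisfies $\rank(C_j-\gamma I)=4$. The nonzero eigenvalues of $C_j-\gamma I$ are
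\[-\gamma,\quad4L-a,\quad4L-a',\quad4L-a''\]
for some items $a,a',a''$, and these $m$ triples partition the items.

Apply Proposition~\ref{prop:T}(a) to $C_j-\gamma I$. Its trace is zero, so $a+a'+a''=12L-\gamma$ for every triple. As the total sum is $9mL$, each triple has sum $9L$. Exactly two of the four eigenvalues are negative, so each triple contains exactly one item of the third kind. By~\eqref{eq:items}, two items of the first kind would make the sum less than $9L$, and two of the second kind would make it greater than $10L$. So each triple has one item of each kind, and the corresponding numbers $x_i,y_j,z_h$ sum to $L$.
\end{proof}

\begin{proposition}
If the instance has a solution, then $q(G\vee H)=2$.
\end{proposition}

\begin{proof}
Put $\beta:=7L$, $\eta:=7L-1$ and $J:=[-\eta,\beta]$. Build $A\in S(G)$ as follows. Use the entry $0$ on $K_1$, and the matrix of Lemma~\ref{lem:small}(c) on each $K_{1,3,3}$. On $T_{a_i}$, use Proposition~\ref{prop:T}(b) with $a_i-1$ copies of $\beta$, one copy of $\beta-a_i>0$, and $a_i$ copies of $-\eta$. These numbers sum to zero.

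Build $C\in S(H)$ with zeros on the isolated vertices and one $T_2$-block for each triple $(x,y,z)$ of the solution. This block is $3LI$ plus a matrix from Proposition~\ref{prop:T}(b) with nonzero eigenvalues
\[3L-x,\quad L-y,\quad-z,\quad-3L.\]
Two of these are positive, two are negative, and their sum is zero. The block thus has the simple eigenvalue $0$, the eigenvalue $\beta-4L$ with multiplicity $284$, and the eigenvalues $\beta-a$ for $a=L+x,\ 3L+y,\ 4L+z$.

Both spectra lie in $J$. The interior eigenvalues of both matrices are $0$, with multiplicity $\ell\ge2$, and $\beta-a_1,\dots,\beta-a_P$. Both matrices have nowhere-zero null vectors. After mapping $J$ to $[-1,1]$, Corollary~\ref{cor:matched}(b) gives $q(G\vee H)=2$.
\end{proof}

We have not determined whether the problem in Theorem~\ref{thm:two}(c) belongs to NP.

\section{Remarks and examples}\label{sec:examples}

\subsection{Compatible multiplicity matrices}
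In the terminology of~\cite{LOS}, a \emph{multiplicity matrix} for a graph has one column for each component. That column is an ordered multiplicity list of a matrix for the component, possibly padded with zeros. Let $\widetilde V$ denote $V$ without its first and last rows. Multiplicity matrices $V$ and $W$ with the same number $r\ge3$ of rows are \emph{compatible} if $\widetilde V\one=\widetilde W\one$ and $\widetilde V\trans\widetilde W$ is nowhere-zero.

The next example proves Theorem~\ref{thm:two}(b). Related obstructions from zero entries of eigenvectors, for borderings of a given matrix, are discussed in~\cite[Sections~4 and~5]{Abiad}.

\begin{example}
Let $2\le k<\ell$ and $s:=\ell-k+2\ge3$, and put
\[G:=K_{1,s}\cup(k-1)K_1,\qquad H:=\ell K_1.\]
Then $p(G)=\ell=|H|$ and $p(H)=\ell<|G|$, so $G\vee H$ is Hamiltonian. The adjacency matrix of $K_{1,s}$ gives the column $(1,s-1,1)\trans$. Together with $(0,1,0)\trans$ for every isolated vertex, this yields compatible multiplicity matrices.

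Suppose that $q(G\vee H)=2$, and take $A$ and $C$ from Corollary~\ref{cor:matched}(a). If $\lambda$ is the entry of $A$ at an isolated vertex of $G$, then $C=\lambda I$, and $\lambda$ is the only interior eigenvalue. So $\lambda$ is visible at the centre $u$ of the star, and its multiplicity in the block of the star is at least $\ell-(k-1)\ge2$. An eigenvector $f$ of that block satisfies $(\lambda-A_{vv})f_v=A_{vu}f_u$ at each leaf $v$. Choosing $f$ with $f_u\ne0$ shows that $A_{vv}\ne\lambda$ for all leaves. But then every such eigenvector is determined by $f_u$, so $\lambda$ is simple in this block, a contradiction. Hence $q(G\vee H)\ne2$.
\end{example}

\subsection{An unrestricted largest factor}
We end by showing that a criterion for all joins of three or more graphs would be a criterion for all connected graphs. Let $G^\circ$ be obtained from $G$ by attaching one pendant vertex to each vertex.

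\begin{proposition}
If $G$ is connected of order $n\ge3$, then $q(G^\circ\vee K_n)=2$ if and only if $q(G)=2$.
\end{proposition}

\begin{proof}
Let $q(G^\circ\vee K_n)=2$. By Lemma~\ref{lem:tough}, there is $A\in S(G^\circ)$ such that $I\pm A$ are positive semidefinite, with ranks summing to at most $3n$. Their submatrices on the pendant vertices are diagonal and positive definite. The corresponding Schur complements $N_\pm\in S(G)$ are positive semidefinite, their ranks sum to at most $n$, and $\Delta:=N_++N_-$ is diagonal and positive definite. Then $Y:=\Delta^{-1/2}N_+\Delta^{-1/2}\in S(G)$ satisfies $\rank Y+\rank(I-Y)\le n$, so its only eigenvalues are $0$ and $1$.

Conversely, let $Y\in S(G)$ be an orthogonal projection. A generic orthogonal conjugate $Y'$ of $Y$ lies in $S(K_n)$. Put
\[A:=\npmatrix{\frac13(I+Y)&\frac1{\sqrt6}I\\[3pt]\frac1{\sqrt6}I&\frac12I}\in S(G^\circ),\qquad
C:=\tfrac56I-\tfrac23Y'\in S(K_n).\]
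Each eigenvalue $0$ of $Y$ contributes $0$ and $\frac56$ to the spectrum of $A$, and each eigenvalue $1$ contributes $1$ and $\frac16$. So $A$ and $C$ are matched for $J=[0,1]$. None of $Y$, $I-Y$, $Y'$, $I-Y'$ has a zero row, so each of their ranges contains a nowhere-zero vector. Hence $\frac16$ and $\frac56$ have nowhere-zero eigenvectors for both $A$ and $C$. One of them is a multiple eigenvalue, as $n\ge3$, and Corollary~\ref{cor:matched}(b) applies.
\end{proof}

The graph $G^\circ\vee K_n$ is a join of $n+1$ factors. By Theorem~\ref{thm:two}(c), deciding whether $q(\Gamma)=2$ in the setting of Theorem~\ref{thm:main} is therefore NP-hard if $G_1$ is unrestricted.

\end{document}
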